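\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bdd}{\ddot{\mathcal{B}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ad}{\operatorname{ad}}

\title{Symmetries of quantum toroidal algebras\\ from a computation in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Laurie. The first is that the extended double affine braid group acts on the quantum toroidal algebra of every affine type other than $A_1^{(1)}$ and $A_2^{(2)}$. The second is that an anti-involution exchanges the horizontal and vertical subalgebras, and our argument for it covers all untwisted types other than $A_1^{(1)}$ at once. We use no finite presentation of the toroidal algebra, no duality theorem for the braid group, and no separate treatment of exceptional types.
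\end{abstract}

\tableofcontents

\section{Introduction}

An untwisted quantum affine algebra has a presentation by Chevalley generators and a second one, found by Drinfeld \cite{Dr}, by loop generators. Their equivalence is due to Beck \cite{B} and Damiani \cite{D1,D2}, and rests on Lusztig's braid group action \cite{Lu}. The loop presentation makes sense for any symmetrizable Cartan matrix. For an affine matrix it defines the quantum toroidal algebra $\U=U_q(\mathfrak g_{\mathrm{tor}})$, which goes back to \cite{GKV}.

This algebra is generated by a horizontal and a vertical quantum affine subalgebra. Classically they correspond to the two variables of a double loop algebra, but the definition of $\U$ treats them very differently. In type $A$, Miki \cite{M1} nevertheless found an automorphism exchanging them, and applied it to representation theory in \cite{M2}.

Laurie \cite{L1} constructed an action of the extended double affine braid group $\Bdd$ on $\U$ in all types but $A_1^{(1)}$ and $A_2^{(2)}$. From it he obtained, in the simply laced types, an anti-involution $\psi$ exchanging the two subalgebras. His proof begins with a finite presentation of $\U$, which requires lengthy verifications in types $A_2$, $C_2$ and $G_2$. It then transports generators by the duality involution of $\Bdd$ and checks the relations, with separate arguments for $E_7$ and $E_8$. In \cite{L2} he extended $\psi$ to all untwisted types by means of the Ion--Sahi presentation of $\Bdd$ \cite{IS}.

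Our aim is to prove both theorems of \cite{L1} directly from the affine theory. For the braid group action, the point is that Lusztig's formula is a top divided power of a skew derivation. Top divided powers are multiplicative, so all relations among the positive currents at the other nodes are preserved simultaneously.

For $\psi$, the point is that almost nothing has to be constructed. The map is prescribed on the vertical subalgebra, so it only needs extending to the rank two subalgebra attached to the node $0$ and a neighbour. That subalgebra has three Chevalley triples of generators, and the relations between any two of their proposed images can be read off from known ones. The only real check is that the two definitions agree at the neighbouring node, and this takes one commutator calculation. The compatibility of $\psi$ with the duality of $\Bdd$ comes afterwards, as a consequence.

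Several ingredients are borrowed. Assembling braid operators from subalgebras of small rank, and shifting horizontal relations, are ideas from \cite{L1}, which builds on \cite{M1}; Lemma~\ref{generation} is also essentially in \cite{L1}. The description of Lusztig's formula by the adjoint action is classical. Lemma~\ref{redundant} is in the spirit of Damiani's reductions of the Drinfeld relations \cite{D1}, and the first identity of Lemma~\ref{roots} is a remark of Beck. To our recollection the invariance of $x^\pm_{0,\pm1}$ under $\psi$, which we take as a definition, is also noted in \cite{L2}. No result of \cite{L1,L2,M1} is used in the proofs.

Section~\ref{prelim} fixes notation, and Section~\ref{affine} states what we quote about quantum affine algebras and draws two consequences. The braid group action is Theorem~\ref{action} in Section~\ref{toroidal}. Section~\ref{symmetry} constructs $\psi$ (Theorem~\ref{main}) and the Miki automorphism (Corollary~\ref{miki}), and ends with their relation to the action (Proposition~\ref{compat}).

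\section{Preliminaries}\label{prelim}

Let $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ be an affine Cartan matrix indexed by $I=\{0,\dots,n\}$, and put $I_0=I\setminus\{0\}$. We assume $n\geq2$, which excludes exactly $A_1^{(1)}$ and $A_2^{(2)}$. Every pair of nodes is then of finite type. We write $i\sim j$ if $a_{ij}<0$.

Let $a_i,a_i^\vee$ be the labels of \cite{K}, so that $\delta=\sum a_i\alpha_i$. Put $d_i=a_i^\vee/a_i$ and $q_i=q^{d_i}$, and work over $\mathbb Q(q^{\min d_i})$. In untwisted types $q_i=q$ whenever $\alpha_i$ is long, in particular for $i=0$. Quantum integers $[r]_i$ and divided powers at the node $i$ are taken with respect to $q_i$, and $[a,b]_u=ab-uba$.

A sign function on a diagram is \emph{alternating} if it takes opposite values at adjacent nodes. Fix an alternating $o:I\to\{\pm1\}$. This is impossible only in type $A_n^{(1)}$ with $n$ even, which we call the \emph{odd cycle}. There we put $o(i)=(-1)^i$, which is still alternating on $I_0$.

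It is convenient to handle generators three at a time. A \emph{triple} in an algebra is $\e=(E,F,K)$ with $K$ invertible, and the subalgebra it generates is understood to contain $K^{-1}$. Define
\begin{gather*}
-\e=(-E,-F,K),\\
\e^\sharp=(-FK,\,-K^{-1}E,\,K^{-1}),\qquad
\e^\flat=(-K^{-1}F,\,-EK,\,K^{-1}),\\
\e*\e'=([E,E']_{q^{-1}},\,[F',F]_q,\,KK'),
\end{gather*}
the last only when $K$ and $K'$ commute. The operations $\sharp$ and $\flat$ are mutually inverse. Homomorphisms act on triples componentwise. An anti-homomorphism $f$ acts by
\[
f(\e)=(f(E),f(F),f(K)^{-1}),
\]
and then
\begin{equation}\label{anti}
f(\e^\flat)=f(\e)^\sharp,\qquad f(\e*\e')=f(\e')*f(\e).
\end{equation}

\section{The affine situation}\label{affine}

\subsection{Quantum groups and their affinizations}

For a symmetrizable Cartan matrix indexed by $J$, the quantum group $U_J$ is generated by triples $\e_i=(E_i,F_i,K_i)$, $i\in J$. The relations are $[K_i,K_j]=0$,
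\[
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\quad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\]
and the quantum Serre relations. A family of triples satisfying these is a \emph{Chevalley system}. This is a condition on two triples at a time, and it is insensitive to negating any of them.

There is an anti-involution $\sigma$ of $U_J$ with $\sigma(\e_i)=\e_i$, in the convention above. Hence anti-homomorphisms preserve Chevalley systems, and each Chevalley system is the image of $(\e_i)$ under a unique anti-homomorphism.

\begin{defn}
For $J\subset I$, the algebra $\U_J$ has generators $x^\pm_{i,m}$, $h_{i,r}$, $k_i^{\pm1}$, $C^{\pm1}$, where $i\in J$, $m\in\mathbb Z$ and $r\in\mathbb Z\setminus\{0\}$. The element $C$ is central, and
\begin{gather}
[k_i,k_j]=0,\qquad k_ix^\pm_{j,m}k_i^{-1}=q_i^{\pm a_{ij}}x^\pm_{j,m},\tag{R1}\\
\begin{gathered}
{}[k_i,h_{j,r}]=0,\qquad
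[h_{i,r},x^\pm_{j,m}]=\pm\frac{[ra_{ij}]_i}{r}\,C^{(r\mp|r|)/2}x^\pm_{j,r+m},\\
[h_{i,r},h_{j,s}]=\delta_{r+s,0}\frac{[ra_{ij}]_i}{r}\,\frac{C^r-C^{-r}}{q_j-q_j^{-1}},
\end{gathered}\tag{R2}\\
[x^+_{i,m},x^-_{j,s}]=\delta_{ij}\frac{C^{-s}\phi^+_{i,m+s}-C^{-m}\phi^-_{i,m+s}}{q_i-q_i^{-1}},\tag{R3}\\
[x^\pm_{i,m+1},x^\pm_{j,s}]_{q_i^{\pm a_{ij}}}+[x^\pm_{j,s+1},x^\pm_{i,m}]_{q_i^{\pm a_{ij}}}=0,\tag{R4}\\
\operatorname*{Sym}_{m_1,\dots,m_N}\sum_{s=0}^{N}(-1)^s\begin{bmatrix}N\\s\end{bmatrix}_i
x^\pm_{i,m_1}\cdots x^\pm_{i,m_s}\,x^\pm_{j,m}\,x^\pm_{i,m_{s+1}}\cdots x^\pm_{i,m_N}=0.\tag{R5}
\end{gather}
In (R5) we take $i\neq j$ and $N=1-a_{ij}$. The $\phi^\pm_{i,s}$ are defined by
\[
\sum_{s\in\mathbb Z}\phi^\pm_{i,\pm s}z^s=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}z^r\Big).
\]
\end{defn}

We abbreviate $\U_{\{i\}}$ and $\U_{\{i,j\}}$ to $\U_i$ and $\U_{ij}$. The natural maps $\U_J\to\U_{J'}$ for $J\subset J'$ are left unnamed, and we never need them to be injective. Each relation involves at most two nodes. For $a_{ij}=0$, the relations between $i$ and $j$ say precisely that $\U_i$ and $\U_j$ commute. Put
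\[
\x_{i,m}=(x^+_{i,m},\,x^-_{i,-m},\,C^mk_i).
\]
Inspection of the relations gives the following symmetries.
\begin{itemize}
\item Automorphisms $\xi_i$ and $\zeta_i$, sending $\x_{i,m}$ to $\x_{i,m-1}$ and $-\x_{i,m}$ respectively, and fixing $\x_{j,m}$ for $j\neq i$. We put $\X_i=\xi_i$ if $o(i)=1$ and $\X_i=\zeta_i\xi_i$ otherwise.
\item An anti-involution $\eta$ with $\eta(\x_{i,m})=\x_{i,-m}$, $\eta(C)=C$ and $\eta(h_{i,r})=-C^rh_{i,-r}$.
\item A $\mathbb Q$-linear anti-involution $\tau$ inverting $q$, $C$ and the $k_i$, with $\tau(x^\pm_{i,m})=x^\mp_{i,-m}$ and $\tau(h_{i,r})=h_{i,-r}$.
\end{itemize}

\begin{lem}\label{generation}
If $J$ is connected, then $\U_J$ is generated by the $\x_{j,0}$, $j\in J$, together with any one triple $\x_{i,1}$ or $\x_{i,-1}$.
\end{lem}

\begin{proof}
By applying $\eta$ we may suppose that $\x_{i,1}$ is given. We obtain $C^{\pm1}$ from the third components, and $h_{i,\pm1}$ from (R3). For $j=i$ or $j\sim i$, the operators $\ad h_{i,\pm1}$ then produce all $x^\pm_{j,m}$, and (R3) produces all $h_{j,r}$. Now continue along the diagram.
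\end{proof}

\subsection{Extended affine braid groups}

Lusztig's automorphisms $T_i$ of a quantum group are given by $T_i\e_i=\e_i^\sharp$ and, for $j\neq i$ and $N=-a_{ij}$, by $T_iK_j=K_jK_i^N$ and
\begin{equation}\label{lusztig}
\begin{aligned}
T_iE_j&=\sum_{s=0}^N(-q_i)^{-s}E_i^{(N-s)}E_jE_i^{(s)},\\
T_iF_j&=\sum_{s=0}^N(-q_i)^{s}F_i^{(s)}F_jF_i^{(N-s)}.
\end{aligned}
\end{equation}
They satisfy the braid relations and $\sigma T_i\sigma=T_i^{-1}$ \cite[Chapters 37 and 39]{Lu}. If $q_i=q$ and $a_{ij}=-1$, then
\begin{equation}\label{star}
T_i\e_j=\e_i*\e_j,\qquad T_i^{-1}\e_j=\e_j*\e_i.
\end{equation}

For the rest of this section, $J\subsetneq I$ is connected, with Weyl group $W_J$ and highest root $\theta$. Let $\hat J=J\sqcup\{\star\}$ be its untwisted affine diagram, and let $\delta=\alpha_\star+\theta$ denote the null root of $\hat J$. The extended affine Weyl group is generated by $W_J$ and the translations $t_j$, $j\in J$. These fix $\delta$ and send $\alpha_i\mapsto\alpha_i-\delta_{ij}\delta$ for $i\in J$.

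Each element $u$ of this group has a lift $T_u$ to the extended affine braid group, and $T_{uu'}=T_uT_{u'}$ when lengths add. The braid group acts on $U_{\hat J}$, with elements of length zero permuting the $\e_i$. Put $X_j=T_{t_j}$. The following is the main result that we quote.\footnote{The operators in \cite{B,D2} are conjugate to ours by the automorphism negating every $\e_i$. This does not affect the statement.}

\begin{thm}[{\cite[\S2, Lemma 3.2, Theorem 4.7]{B}, \cite{D2}}]\label{beck}
\leavevmode
\begin{enumerate}
\item[(a)] If $u\alpha_i=\alpha_j$ with $i,j\in\hat J$, then $T_u\e_i=\e_j$.
\item[(b)] The $X_j$ commute with one another. For $i\in J$, the element $T_i$ commutes with $X_j$ when $j\neq i$, and $T_i^{-1}X_iT_i^{-1}=X_i^{-1}\prod_{j\neq i}X_j^{-a_{ij}}$.
\item[(c)] For any alternating sign function $o$ on $J$, there is an isomorphism $\U_J\to U_{\hat J}$ sending $\x_{j,m}\mapsto o(j)^mX_j^{-m}\e_j$.
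\end{enumerate}
\end{thm}

We identify $\U_J$ with $U_{\hat J}$ by (c). Then $X_j$ becomes the signed shift $\X_j$ for the chosen sign function. Also $U_J$ becomes a subalgebra of $\U_J$, by the triangular decomposition of $U_{\hat J}$.

\begin{lem}\label{formulas}
For $i\in J$, the automorphism $T_i$ of $\U_J$ fixes $C$ and satisfies, for $j\neq i$ and $N=-a_{ij}$,
\begin{equation}\label{Ti}
\begin{gathered}
\x_{i,0}\mapsto\x_{i,0}^\sharp,\qquad \x_{i,1}\mapsto\x_{i,-1}^\flat,\qquad k_j\mapsto k_jk_i^N,\\
x^+_{j,m}\mapsto\sum_{s=0}^N(-q_i)^{-s}(x^+_{i,0})^{(N-s)}x^+_{j,m}(x^+_{i,0})^{(s)},\\
x^-_{j,m}\mapsto\sum_{s=0}^N(-q_i)^{s}(x^-_{i,0})^{(s)}x^-_{j,m}(x^-_{i,0})^{(N-s)}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Applying the last relation of Theorem~\ref{beck}(b) to $\e_i$ gives $X_i\e_i^\flat=T_iX_i^{-1}\e_i$, which is the formula for $\x_{i,1}$. The others follow from the definition of $T_i$, since it commutes with $X_j$.
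\end{proof}

\begin{lem}\label{roots}
Suppose that $|J|\geq2$, and let $j\in J$ and $y\in W_J$.
\begin{enumerate}
\item[(a)] If $y\alpha_j=\theta$, then $T_yX_j\e_j^\flat=\e_\star$. Moreover $T_yX_j$ conjugates $T_j$ to $T_\star$ in the braid group.
\item[(b)] If $y\theta=\theta$ and $y\alpha_j=\theta-\alpha_l$ with $l\sim\star$, then $T_yX_j\e_j^\flat=T_\star\e_l$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $u=t_js_j$. Since $t_j\alpha_j<0$, we have $T_u=X_jT_j^{-1}$. The roots $u^{-1}\alpha_i$, $i\in J$, are all positive, so $u$ is the shortest element of $W_Ju$. Hence $T_{yu}=T_yX_jT_j^{-1}$, and
\[
T_{yu}\e_j=T_yX_j\e_j^\flat,\qquad yu\alpha_j=\delta-y\alpha_j.
\]
In case (a) this root is $\alpha_\star$. So Theorem~\ref{beck}(a) applies, and also $T_{yu}T_j=T_{yus_j}=T_\star T_{yu}$.

In case (b) it is $\alpha_\star+\alpha_l=s_\star\alpha_l$. Let $a\geq1$ be the coefficient of $\alpha_j$ in $\theta$. Then
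\[
(yu)^{-1}\alpha_\star=u^{-1}\alpha_\star=-s_j\theta-(a-1)\delta<0,
\]
so $T_{yu}=T_\star T_{s_\star yu}$. Finally $T_{s_\star yu}\e_j=\e_l$ by Theorem~\ref{beck}(a).
\end{proof}

\section{The toroidal situation}\label{toroidal}

\subsection{Quantum toroidal algebras}

The quantum toroidal algebra is $\U=\U_I$. Its horizontal subalgebra $\U_h$ is the image of the homomorphism $h:U_I\to\U$, $\e_i\mapsto\x_{i,0}$. Its vertical subalgebra $\U_v$ is the image of the natural map $v:\U_{I_0}\to\U$. By Lemma~\ref{generation}, $\U$ is generated by $\U_h$ and any one $\x_{i,1}$. In particular it is generated by $\U_h$ and $\U_v$.

When defining maps out of $\U$, we may ignore the relations (R2) between distinct nodes.

\begin{lem}\label{redundant}
Let $j\neq l$. The relations {\rm(R2)} between $j$ and $l$ follow from the relations of $\U_j$ and $\U_l$, the centrality of $C$, and the relations {\rm(R1)}, {\rm(R3)}, {\rm(R4)} between $j$ and $l$.
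\end{lem}

\begin{proof}
We work in the algebra defined by the assumed relations, on which $\eta$ and $\tau$ still act. The element $k_j$ commutes with each $[x^+_{l,s},x^-_{l,0}]$, and hence with each $h_{l,r}$.

Put $p=q_j^{a_{jl}}$. Taking the commutator of (R4) with $x^-_{j,0}$ gives
\[
[\phi^+_{j,m+1},x^+_{l,s}]_p+[x^+_{l,s+1},\phi^+_{j,m}]_p=0\qquad(m\geq0).
\]
Here the extra term for $m=0$ vanishes because $[x^+_{l,s+1},k_j^{-1}]_p=0$. The identity also holds for $m=-1$, by (R1). Write $\sum_m\phi^+_{j,m}z^m=k_je^{H(z)}$ and $x(u)=\sum_sx^+_{l,s}u^{-s}$. As power series in $z$, these identities say that
\[
e^{H(z)}x(u)e^{-H(z)}=\frac{1-p^{-1}zu}{1-pzu}\,x(u).
\]
Taking the logarithm of $e^{\ad H(z)}$ gives
\[
[H(z),x(u)]=\sum_{r>0}\frac{p^r-p^{-r}}{r}(zu)^r\,x(u).
\]
This is the required formula for $[h_{j,r},x^+_{l,s}]$ when $r>0$. Applying $\eta$ and $\tau$ gives the other three choices of signs, and the roles of $j$ and $l$ may be exchanged.

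It follows that $h_{j,r}-\frac{[ra_{jl}]_j}{[2r]_l}h_{l,r}$ commutes with $k_l$ and all $x^\pm_{l,m}$. It therefore commutes with $h_{l,s}$, which is the remaining relation.
\end{proof}

\subsection{Extended double affine braid groups}

Let $\Omega$ be the group of outer automorphisms of the affine diagram. In untwisted types it consists of the length zero elements of the extended affine Weyl group. In this section any group of diagram automorphisms would do.

Let $\Lambda$ be the dual of the root lattice $\bigoplus_{i\in I}\mathbb Z\alpha_i$, with dual basis $\lambda_i^\vee$ and reflections $s_i\beta=\beta-\langle\beta,\alpha_i\rangle\sum_ja_{ij}\lambda_j^\vee$. Let $\mathring P^\vee\subset\Lambda$ be the annihilator of $\delta=\sum a_i\alpha_i$. When $a_0=1$, it has the basis $\omega_i^\vee=\lambda_i^\vee-a_i\lambda_0^\vee$, $i\in I_0$.

\begin{defn}
The group $\Bdd$ is generated by the braid group $\langle T_i:i\in I\rangle$, the lattice $\{X_\beta:\beta\in\mathring P^\vee\}$ and $\Omega$, with relations
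\begin{itemize}
\item $T_iX_\beta=X_\beta T_i$ if $\langle\beta,\alpha_i\rangle=0$,
\item $T_i^{-1}X_\beta T_i^{-1}=X_{s_i\beta}$ if $\langle\beta,\alpha_i\rangle=1$,
\item $\pi T_i\pi^{-1}=T_{\pi(i)}$ and $\pi X_\beta\pi^{-1}=X_{\pi(\beta)}$.
\end{itemize}
\end{defn}

For $\beta\in\Lambda$ put $\X_\beta=\prod_i\X_i^{\langle\beta,\alpha_i\rangle}$. For $\pi\in\Omega$ put $c_\pi=o(0)o(\pi(0))$, and let $\Sc_\pi$ be the automorphism $\x_{i,m}\mapsto c_\pi^m\,\x_{\pi(i),m}$ of $\U$.

\subsection{Braid group actions on quantum toroidal algebras}

\begin{prop}\label{Tiexists}
For each $i\in I$, the formulas \eqref{Ti} define an automorphism $\T_i$ of $\U$ fixing $C$, with inverse $\eta\T_i\eta$. It commutes with $\xi_j$ and $\zeta_j$ for $j\neq i$, and $\T_ih=hT_i$. For every connected $J\subsetneq I$ containing $i$, the map $\U_J\to\U$ intertwines $T_i$ with $\T_i$.
\end{prop}

\begin{proof}
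Each $\U_{ij}$ has an automorphism satisfying \eqref{Ti}. For $j\sim i$ this is Lemma~\ref{formulas}. Otherwise take $T_i$ on $\U_i$ and the identity on $\U_j$. By Lemma~\ref{generation}, the resulting maps $\U_i\to\U$ do not depend on $j$. We have thus assigned an image to every generator of $\U$, in such a way that the relations of each $\U_{ij}$ are preserved.

Now let $j,l\neq i$ be distinct. The images of (R1) and (R3) for this pair are obtained by applying powers of $\xi_j$ and $\xi_l$ to relations among $h(T_i\e_j)$ and $h(T_i\e_l)$. These hold because $T_i$ is an automorphism of $U_I$. By Lemma~\ref{redundant}, only (R4) and (R5) remain.

Consider the operator $\partial(a)=x^+_{i,0}\,a-k_iak_i^{-1}x^+_{i,0}$ on $\U$. If $k_iak_i^{-1}=q_i^{-N}a$, induction on $t$ gives the standard formulas
\begin{align*}
\partial^{(t)}a&=\sum_{s=0}^t(-1)^sq_i^{s(t-1-N)}(x^+_{i,0})^{(t-s)}\,a\,(x^+_{i,0})^{(s)},\\
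\partial^{(t)}(ab)&=\sum_{r+s=t}q_i^{s(r-N)}\,\partial^{(r)}a\;\partial^{(s)}b.
\end{align*}
Say that such an $a$ has \emph{depth} $N$ if also $\partial^{N+1}a=0$. By the first formula and (R5), the element $x^+_{j,m}$ has depth $-a_{ij}$, and its proposed image is $\partial^{(-a_{ij})}x^+_{j,m}$. By the second formula, if $a$ and $b$ have depths $N$ and $N'$, then $ab$ has depth $N+N'$ and
\[
\partial^{(N+N')}(ab)=\partial^{(N)}a\;\partial^{(N')}b.
\]

Each positive relation (R4) or (R5) for $j,l$ has the form $P=0$, where the monomials of $P$ have a common depth $N$. Substituting the proposed images into $P$ therefore gives $\partial^{(N)}P=0$. Applying $\tau$ gives the negative relations. Hence $\T_i$ is an endomorphism.

The commutation and intertwining properties can be read off on generators. Since $\eta h=h\sigma$, the endomorphism $\eta\T_i\eta\T_i$ is the identity on $\U_h$. It commutes with $\xi_j$ for $j\neq i$, so it also fixes $\x_{j,1}$ and is the identity. Conjugating by $\eta$ shows that $\T_i\eta\T_i\eta$ is the identity too.
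\end{proof}

As in \cite{L1}, the relations of $\Bdd$ have to be modified by signs for the odd cycle. Let $\varepsilon$ be the automorphism $\x_{i,m}\mapsto(-1)^m\x_{i,m}$.

\begin{thm}\label{action}
The assignments $T_i\mapsto\T_i$, $X_\beta\mapsto\X_\beta$ and $\pi\mapsto\Sc_\pi$ define an action of $\Bdd$ on $\U$, even if $\mathring P^\vee$ is enlarged to $\Lambda$. More precisely, the $\T_i$ satisfy the braid relations, the $\X_i$ commute, $\T_i\X_j=\X_j\T_i$ for $j\neq i$, and
\begin{gather}
\T_i^{-1}\X_i\T_i^{-1}=\X_i^{-1}\prod_{j\sim i}\X_j^{-a_{ij}},\label{bern}\\
\Sc_\pi\T_i\Sc_\pi^{-1}=\T_{\pi(i)},\qquad
\Sc_\pi\X_i\Sc_\pi^{-1}=\X_{\pi(i)},\qquad
\Sc_\pi\Sc_{\pi'}=\Sc_{\pi\pi'}.\label{diag}
\end{gather}
For the odd cycle, these statements hold with the following corrections on the right hand sides:
\begin{itemize}
\item in \eqref{bern}, replace $\X_j$ by $\zeta_j\X_j$ if $o(j)=o(i)$;
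\item in \eqref{diag}, multiply $\X_{\pi(i)}$ by $\zeta_{\pi(i)}$ if $o(\pi(i))\neq c_\pi o(i)$, and multiply $\Sc_{\pi\pi'}$ by $\varepsilon$ if $c_{\pi\pi'}\neq c_\pi c_{\pi'}$.
\end{itemize}
\end{thm}

\begin{proof}
The two sides of the braid relation for $i,j$ agree on $\U_h$. Choose $l\notin\{i,j\}$. Both sides commute with $\xi_l$, so they also agree on $\x_{l,1}$, and hence everywhere.

For $j\sim i$, relation \eqref{bern} holds on the image of $\U_{ij}$. Indeed, there it is Theorem~\ref{beck}(b) for the alternating function with value $o(i)$ at $i$, and this accounts for the first correction. If $a_{ij}=0$, both sides fix the image of $\U_j$ pointwise. So \eqref{bern} holds on all generators.

The commutation relations and \eqref{diag}, with their corrections, are immediate on generators. None of the corrections occurs when $o$ is alternating. The relations between $T_i$ and $X_\beta$ follow on writing $\X_\beta$ as a product of the $\X_j$.
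\end{proof}

\section{Automorphisms and anti-automorphisms of quantum toroidal algebras}\label{symmetry}

From now on the type is untwisted. We identify $\U_{I_0}$ with $U_I$ by Theorem~\ref{beck}(c), using $o|_{I_0}$, so that $h$ and $v$ have the same source. Let $\theta$ be the highest root of $I_0$, and let $w_0$ be the longest element of $W_0=W_{I_0}$. Put $k_\delta=\prod_ik_i^{a_i}=h(C)$, which is central in $\U$.

Define the diagram automorphism $i\mapsto i'$ of $I_0$ by $\alpha_{i'}=-w_0\alpha_i$. It permutes the neighbours of $0$. Since $I_0$ is connected, the sign
\[
\nu=o(i)o(i')
\]
does not depend on $i\in I_0$. Taking $i\sim0$ shows that $\nu=-1$ for the odd cycle and $\nu=1$ otherwise. Finally, put $\cc=\x_{0,1}$.

\begin{thm}\label{main}
There is a unique anti-involution $\psi$ of $\U$ such that $\psi v=h\sigma$ and $\psi h=v\sigma$. It exchanges $C$ with $k_\delta^{-1}$, and $\psi(\cc)=\nu\cc$.
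\end{thm}

We first record some root combinatorics. The stabiliser $W_\theta$ of $\theta$ in $W_0$ is generated by the $s_i$ with $i\in I_0$ and $i\not\sim0$. So for $y\in W_\theta$, the automorphism $\T_y$ fixes every $\x_{0,m}$.

Let $l\sim0$. Then $a_{0l}=-1$ and $a_{l0}\in\{-1,-2\}$. The element $w=s_\theta w_0$ lies in $W_\theta$, satisfies $w^2=1$, and sends $\alpha_{l'}$ to $-s_\theta\alpha_l=\theta-\alpha_l$. By Lemma~\ref{roots}(b) and \eqref{star}, we have in $U_I$
\begin{equation}\label{key}
o(l')\,T_w\x_{l',-1}^\flat=\e_0*\e_l.
\end{equation}
We shall use this identity twice, once in each of the two affine subalgebras.

There are also $y\in W_\theta$ and $j\in I_0$ with $y\alpha_j=s_l\theta$. If $a_{l0}=-1$, take $(y,j)=(w,l')$. If $a_{l0}=-2$, then $s_l\theta$ is orthogonal to $\theta$. It is thus a root of $W_\theta$, and so conjugate to one of its simple roots. In both cases $\alpha_j$ is long and $a_{0j}=a_{j0}=-2-a_{l0}$. As $T_{s_ly}=T_lT_y$, Lemma~\ref{roots}(a) gives
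\begin{equation}\label{key2}
T_yX_j\e_j=(T_l^{-1}\e_0)^\sharp.
\end{equation}

The next lemma is the heart of the proof.

\begin{lem}\label{ranktwo}
For each $l\sim0$ there is an anti-homomorphism $\psi_l:\U_{0l}\to\U$ which agrees with $h\sigma$ on $\U_l$ and satisfies $\psi_l(\x_{0,0})=v(\e_0)$ and $\psi_l(\cc)=\nu\cc$.
\end{lem}

\begin{proof}
\emph{Step 1: Chevalley generators for $\U_{0l}$.}
The diagram $J=\{0,l\}$ has type $A_2$ or $C_2$, with highest root $s_l\alpha_0$. Its affine node $\star$ is long, and $a_{0\star}=a_{\star0}=-2-a_{l0}$. Identify $\U_{0l}$ with $U_{\hat J}$ using the alternating function with value $1$ at $0$, so that $X_0=\xi_0$. By Lemma~\ref{roots}(a),
\[
\e_\star=T_l\xi_0\,\x_{0,0}^\flat=\xi_0\g,\qquad\text{where }\g=(T_l\x_{0,0})^\flat.
\]
Applying the automorphism $\xi_0^{-1}$ shows that $\U_{0l}$ is presented by the Chevalley system $(\cc,\x_{l,0},\g)$ of type $\hat J$. Its last two triples generate the finite type subalgebra $U_J$, since $T_l$ is an automorphism of $U_J$.

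\emph{Step 2: construction of $\psi_l$.}
The map $v\sigma$ is defined on $U_J$ through $U_J\to U_I$, and it fixes $\x_{l,0}$. Put $\g'=v\sigma(\g)$. By \eqref{anti} and \eqref{key2},
\begin{equation}\label{gprime}
\g'=v(T_l^{-1}\e_0)^\sharp=\T_y\X_j\,\x_{j,0}.
\end{equation}
We claim that $(\nu\cc,\x_{l,0},\g')$ is a Chevalley system of type $\hat J$ in $\U$. There are three pairs to consider.
\begin{itemize}
\item Up to sign, $(\nu\cc,\x_{l,0})$ is the image of $(\cc,\x_{l,0})$ under $\U_{0l}\to\U$.
\item The pair $(\x_{l,0},\g')$ is the image of $(\x_{l,0},\g)$ under $v\sigma$.
\item Up to sign, $(\nu\cc,\g')$ is the image of $(\e_0,\e_j)$ under $\T_y\X_j\xi_0^{-1}h$. It has the right type, because $\alpha_j$ is long and $a_{0j}=a_{0\star}$.
\end{itemize}
This proves the claim. Hence there is an anti-homomorphism $\psi_l$ sending $(\cc,\x_{l,0},\g)$ to $(\nu\cc,\x_{l,0},\g')$. It agrees with $v\sigma$ on $U_J$, and in particular $\psi_l(\x_{0,0})=v(\e_0)$.

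\emph{Step 3: comparison with $h\sigma$.}
Both maps fix $\x_{l,0}$, so by Lemma~\ref{generation} it suffices to compare them on $\x_{l,-1}^\flat$. Put $\z=(\x_{l,0}*\x_{0,0})^\flat$, a triple in $U_J$. We claim that
\begin{equation}\label{commutator}
\x_{l,-1}^\flat=-\,\z*\cc\qquad\text{in }\U_{0l}.
\end{equation}
Let $K=k_0k_l$ and $P=[x^-_{0,0},x^-_{l,0}]_q$. The first component of $\z$ is $-K^{-1}P$, and $x^+_{0,1}K^{-1}=qK^{-1}x^+_{0,1}$. So the first component of $\z*\cc$ is
\[
K^{-1}[x^+_{0,1},P]=K^{-1}[k_0h_{0,1},x^-_{l,0}]_q=k_l^{-1}[h_{0,1},x^-_{l,0}]=Ck_l^{-1}x^-_{l,1},
\]
as required. Applying $\tau$ gives the equality of second components, and both third components are $Ck_l^{-1}$. This proves \eqref{commutator}.

By \eqref{anti} and \eqref{key},
\[
\psi_l(\z)=v(\e_0*\e_l)^\sharp=o(l')\,\T_w\x_{l',-1}.
\]
Relation (R4) gives $\x_{0,1}*\x_{l',-1}=-\x_{l',0}*\x_{0,0}$. Since $\T_w$ fixes $\cc$ and $\nu o(l')=o(l)$, we obtain
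\begin{align*}
\psi_l(\x_{l,-1}^\flat)=-\nu\,\cc*\psi_l(\z)
&=-o(l)\,\T_w(\x_{0,1}*\x_{l',-1})\\
&=o(l)\,hT_w(\e_{l'}*\e_0).
\end{align*}
On the other hand, exchange $l$ and $l'$ in \eqref{key}. As $w=w^{-1}$, we have $\sigma T_w^{-1}\sigma=T_w$, and therefore
\[
h\sigma(\x_{l,-1}^\flat)=o(l)\,h\sigma T_w^{-1}(\e_0*\e_{l'})=o(l)\,hT_w(\e_{l'}*\e_0).
\]
The two expressions agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\psi$ by $h\sigma$ on the generators of $\U_{I_0}$, and by $\psi_l$ on those of $\U_0$. The latter does not depend on $l\sim0$, since $\x_{0,0}$ and $\cc$ generate $\U_0$. The element $C$ is sent to the central element $k_\delta^{-1}$. By Lemma~\ref{ranktwo}, the relations of $\U_{I_0}$ and of each $\U_{0l}$ with $l\sim0$ are respected.

It remains to show that $A=\psi(\U_0)$ commutes with $\psi(\U_j)$ for each $j\in I_0$ not adjacent to $0$. Let $Z$ be the centraliser of $A$. For such $j$, the triple $\psi(\x_{j,0})=\x_{j,0}=v(\e_j)$ lies in $Z$, because $A$ is generated by $v(\e_0)$ and $\cc$.

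Call $i\in I_0$ \emph{good} if the derivations $\ad\psi(h_{i,\pm1})$ preserve $A$. In that case they also preserve $Z$. Each neighbour $l$ of $0$ is good, by (R2) in $\U_{0l}$. Suppose that $j\not\sim0$ is adjacent to a good node $i$. Applying these derivations repeatedly to $\psi(x^\pm_{j,0})$ shows that $Z$ contains every $\psi(x^\pm_{j,m})$. Hence $\psi(\U_j)\subset Z$, and $j$ is good as well. Since $I_0$ is connected, this reaches every $j$.

Thus $\psi$ is an anti-homomorphism with $\psi v=h\sigma$. The identity $\psi h=v\sigma$ holds on each $\e_i$. Together they show that $\psi^2$ is the identity on $\U_h$ and $\U_v$. These subalgebras generate $\U$, so $\psi$ is an anti-involution and is unique.
\end{proof}

Since $\eta h=h\sigma$ and $\eta v=v\eta$, we obtain the Miki automorphism.

\begin{cor}\label{miki}
The automorphism $\Phi=\eta\psi$ satisfies $\Phi v=h$ and $\Phi h=v\eta\sigma$. It sends $C\mapsto k_\delta$ and $k_\delta\mapsto C^{-1}$.
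\end{cor}

\begin{rmk}
Some identifications of $U_I$ with $\U_{I_0}$ differ from ours by a rescaling $(E_0,F_0)\mapsto(aE_0,a^{-1}F_0)$. For these, the first assertion of Theorem~\ref{main} follows on conjugating $\psi$ by the automorphism $x^\pm_{i,m}\mapsto a^mx^\pm_{i,m}$.
\end{rmk}

We finish by relating $\psi$ to the braid group action, which recovers the formulas for $\psi$ in \cite{L1}. Let $1\neq\pi\in\Omega$ and $p=\pi(0)$. Then $a_p=1$ and $\pi^{-1}(0)=p'$, and there is $y_p\in W_0$ with $t_p=\pi y_p$ and $t_{p'}=\pi^{-1}y_p^{-1}$ \cite[\S2.5]{Mac}. With $l,y,j$ as in \eqref{key2}, put
\[
\mathcal R_\pi=\X_{\omega_p^\vee}\T_{y_p}^{-1},\qquad
\T_0^v=(\T_l\T_y\X_j)\,\T_j\,(\T_l\T_y\X_j)^{-1}.
\]
Then $\mathcal R_\pi v=v\pi$, and $\T_0^vv=vT_0$ by Lemma~\ref{roots}(a).

The vertical subgroup $\langle T_1,\dots,T_n,X_\beta\rangle$ of $\Bdd$ is a copy of the extended affine braid group. Write $\rho_\pi$ and $T_0^v$ for its copies of $\pi$ and $T_0$. Outside the odd cycle they act by $\mathcal R_\pi$ and $\T_0^v$; for the latter, note that $\X_0$ commutes with $\T_j$. The duality involution $\mathfrak t$ of $\Bdd$ \cite{IS,L1} inverts $T_1,\dots,T_n$, exchanges $\pi$ with $\rho_\pi$, and exchanges $T_0$ with $(T_0^v)^{-1}$.

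\begin{prop}\label{compat}
For $i\in I_0$ and $1\neq\pi\in\Omega$, we have
\[
\psi\T_i\psi=\T_i^{-1},\qquad \psi\T_0\psi=(\T_0^v)^{-1},\qquad \psi\Sc_\pi\psi=\mathcal R_\pi.
\]
These hold exactly, including for the odd cycle. In the other types they imply that $\psi b=\mathfrak t(b)\psi$ for all $b\in\Bdd$.
\end{prop}

\begin{proof}
We have $\psi\T_ih=v\sigma T_i=vT_i^{-1}\sigma=\T_i^{-1}\psi h$, and likewise with $h$ and $v$ exchanged. This proves the first identity. The other two are then equivalent to
\[
\psi\,\T_l\T_0^{-1}\T_l^{-1}=\T_l^{-1}\T_0^v\T_l\,\psi,\qquad
\psi\Sc_\pi^{-1}=\mathcal R_\pi^{-1}\psi.
\]
Both hold on $\U_h$ by the same computation, so it suffices to evaluate them on $\cc$.

In $\U_{0l}$, Lemma~\ref{roots}(a) gives $T_lT_0T_l^{-1}=\xi_0^{-1}T_\star\xi_0$. If $a_{0j}=0$, both braid operators in the first equation therefore fix $\cc$. If $a_{0j}=-1$, then \eqref{star}, \eqref{Ti} and \eqref{gprime} give
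\[
\T_l\T_0^{-1}\T_l^{-1}\cc=\cc*\g,\qquad
\T_l^{-1}\T_0^v\T_l\,\cc=\T_y\X_j(\x_{j,0}*\cc)=\g'*\cc.
\]
The first equation follows, since $\psi(\cc*\g)=\nu\,\g'*\cc$.

For the second, $X_{p'}=\pi^{-1}T_{y_p^{-1}}$ gives
\[
\Sc_\pi^{-1}\cc=c_\pi\x_{p',1}=c_\pi o(p')\,v(X_{p'}^{-1}\e_{p'})=\nu o(0)\,v(T_{y_p^{-1}}^{-1}\e_0).
\]
Hence $\psi\Sc_\pi^{-1}\cc=\nu o(0)\,h(T_{y_p}\e_0)$. This equals $\mathcal R_\pi^{-1}\psi(\cc)=\nu\,\T_{y_p}\X_p^{-1}\X_0\,\cc$.

Finally, the elements $b$ with $\psi b=\mathfrak t(b)\psi$ form a $\mathfrak t$-stable subgroup of $\Bdd$. It contains $\Omega$ and all the $T_i$, hence also the vertical subgroup, and so it is all of $\Bdd$.
\end{proof}

In particular $\psi(b\cdot h(z))=\mathfrak t(b)\cdot h\sigma(z)$ for $z\in U_{I_0}$, which is the rule by which \cite{L1} defines $\psi$ on generators. For the odd cycle that rule involves only the elements $\pi$ and $X_{\omega_p^\vee}$, and it follows from the first and third identities of the proposition.

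\end{document}
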